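\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cU{\mathcal{U}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\epsilon}
\newcommand\ul{\underline}
\newcommand\on{\operatorname}
\newcommand\Ham{\on{Ham}}
\newcommand\graph{\on{graph}}
\newcommand\reg{{\on{reg}}}
\newcommand\step[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

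\title{Split transversality for quilted Floer trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wehrheim and Woodward showed that quilted Floer trajectories are regular for generic split almost complex structures, provided the split Hamiltonian satisfies two genericity conditions beyond nondegeneracy. We replace both by a weaker, intrinsic condition on the fibers of the correspondences. We also prove that every split almost complex structure is regular for generic split Hamiltonians, and that transversality of the partial fiber products suffices in index at most one but not in index two. Nondegeneracy alone does not suffice. Among real analytic correspondences we determine exactly those for which it does.
\end{abstract}

\maketitle

\section{Introduction}

The input for quilted Floer homology \cite{quiltfloer} is a cyclic generalized Lagrangian correspondence $\ul L$. Here this means closed symplectic manifolds $M_0,\ldots,M_r,M_{r+1}=M_0$ of dimensions $2n_j\geq0$ and nonempty compact Lagrangian submanifolds $L_{j(j+1)}\subset M_j^-\times M_{j+1}$. Fix widths $\delta_j>0$. Perturbation data of split type are tuples $\ul H$ and $\ul J$ in
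$$
\cH=\oplus_j C^\infty([0,\delta_j]\times M_j,\R),\qquad
\cJ=\oplus_j C^\infty([0,\delta_j],\cJ(M_j,\omega_j)),
$$
where $\cJ(M_j,\omega_j)$ denotes the compatible almost complex structures. Let $\Ham(\ul L)\subset\cH$ be the open dense set of \emph{nondegenerate} Hamiltonians, for which the generators of the Floer complex are cut out transversally. We call $(\ul H,\ul J)$ \emph{regular} if $\ul H$ is nondegenerate and the linearized operator is surjective at every quilted Floer trajectory.

For a single strip, any nondegenerate Hamiltonian is regular together with a generic almost complex structure \cite{fhs}. A quilted trajectory, however, can be constant in some components only, and a variation of $\ul J$ does not perturb the equation on those. The best result known to us is due to Wehrheim and Woodward \cite[Theorem 3.2]{ww}: generic $\ul J$ is regular for every $\ul H$ in a dense set
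$$
\cH_\reg(\ul L)\subset\Ham^*(\ul L)\subset\Ham(\ul L).
$$
Here $\Ham^*(\ul L)$ is the open dense set on which all partial fiber products are transverse \cite[Theorem 2.3]{ww}. The subset $\cH_\reg(\ul L)$ is defined by a further condition on third derivatives of generating functions in a chosen atlas \cite[Theorem 2.9]{ww}. One would like to drop both conditions. We show that this is impossible in general, and identify the obstruction.

\subsection*{Results}

Theorem~\ref{structure} applies to every nondegenerate $\ul H$. It says that for generic $\ul J$ a constant component can only adjoin a nonconstant one along the \emph{thick} part of a fiber of the correspondence, and that the whole cokernel comes from an explicit linear operator on the constant strips. This operator can only have a cokernel if the fiber is \emph{twisted} (Definition~\ref{def thick}). In Theorem~\ref{main} we deduce the following.
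\begin{enumerate}
\item If $\ul H$ is nondegenerate and untwisted, then generic $\ul J$ is regular. The untwisted Hamiltonians are comeagre, include $\cH_\reg(\ul L)$, and need not lie in $\Ham^*(\ul L)$.
\item For \emph{every} $\ul J$, for instance an integrable one independent of $t$, generic $\ul H$ is regular.
\item If $\ul H\in\Ham^*(\ul L)$, then for generic $\ul J$ all trajectories of index at most $1$ are regular.
\end{enumerate}

Section~\ref{sec obs} shows that these hypotheses are needed. Example~\ref{ex} has $\ul H$ nondegenerate and no regular $\ul J$ at all. Proposition~\ref{index two} shows that (c) fails in index $2$. For real analytic correspondences between connected manifolds, Corollary~\ref{iff} gives a complete answer: \emph{generic $\ul J$ is regular for every nondegenerate $\ul H$ if and only if $\ul L$ is untwisted.} There is a similar criterion for smooth correspondences between surfaces. For smooth correspondences in higher dimensions our necessary and sufficient conditions differ, because a fiber can be thick without containing a Lagrangian disc. We do not settle that case.

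\subsection*{Idea of Proof}

From \cite{ww} we take two ideas: one composes the correspondences locally in order to remove the constant strips, and one excludes trajectories by imposing conditions at many points of a seam. The composition across the constant strips used there requires $\ul H\in\Ham^*(\ul L)$. We compose instead with auxiliary Lagrangian discs which move with the strip coordinate $s$. Such discs always exist, and they put the nonconstant components into a Fredholm problem of their own.

Suppose that $u_j$ is nonconstant and that $u_{j+1}(s,0)\equiv b$. We find that generically the tangent space of $L_{j(j+1)}$ splits along the seam, with a factor $\Lambda(s)\subset T_bM_{j+1}$. If $\Lambda(s)$ is constant, the operator on the constant strips is invertible. If it varies, we choose $\ul H$ so that a short trajectory drags $\Lambda(s)$ across the Maslov cycle in the negative direction. For (c) we show that rapidly oscillating complex structures imitate a change of width, and continue analytically from very thin strips.

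\subsection*{Alternative approaches}

The problem of constant components disappears if one allows nonsplit perturbations, as in \cite{perutz,ll}. Split data were also known to suffice for the quasisplit correspondences of \cite{ww}; these are untwisted. Our obstruction is an analogue, without any symmetry, of the normal index obstruction to equivariant transversality in \cite{ks,ss}. Statement (b) extends the Hamiltonian transversality theorem of \cite{fhs} to quilts.

\section{Fibers of correspondences and Hamiltonian perturbations}

\begin{convention}
Indices are taken modulo $r+1$, and $j\lhd j'$ means $j+1<j'\le j+r+1$, as in \cite{ww}. A set is comeagre if it contains a countable intersection of open dense sets, and ``generic'' refers to such a set. We write $\phi_j$ for the time $\delta_j$ flow of $H_j$. A \emph{generator} is a tuple $\ul x$ of $H_j$-chords $x_j:[0,\delta_j]\to M_j$ with $(x_j(\delta_j),x_{j+1}(0))\in L_{j(j+1)}$. Thus $\ul H$ is nondegenerate if these conditions, linearized at any generator, have only the zero solution.
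\end{convention}

Let $L\subset A^-\times B$ be a Lagrangian correspondence, with $\dim A=2n$ and $\dim B=2m$. For $(a,b)\in L$ put
$$
Z_b=\{z\in A\,|\,(z,b)\in L\},\qquad
\Lambda_b(a)=\{w\in T_bB\,|\,(0,w)\in T_{(a,b)}L\}.
$$
The space $\Lambda_b(a)$ is isotropic, and its symplectic complement is the image of $T_{(a,b)}L\to T_bB$. We say that $L$ \emph{splits} at $(a,b)$ if $T_{(a,b)}L$ is a product of two Lagrangian subspaces. All these notions will also be used with $A$ and $B$ exchanged.

\begin{lemma}\label{compose}
Let $\ell\subset B$ be a Lagrangian submanifold through $b$ such that $T_b\ell\cap\Lambda_b(a)=0$. Near $(a,b)$, the intersection $L\cap(A\times\ell)$ is transverse and is the graph of a smooth map $\beta:Y\to\ell$ on a Lagrangian submanifold $Y\subset A$. In particular $Z_b=\beta^{-1}(b)\subset Y$ near $a$.
\end{lemma}

\begin{proof}
Taking symplectic complements gives $T_b\ell+\Lambda_b(a)^\omega=T_bB$, so the intersection is transverse and has dimension $n$. Its projection to $A$ is isotropic, and the differential has kernel $T_b\ell\cap\Lambda_b(a)=0$.
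\end{proof}

\begin{definition}\label{def thick}
A point of $Z_b$ is \emph{thick} if none of its neighbourhoods in $Z_b$ is contained in a countable union of submanifolds of $A$ of dimension less than $n$. The fiber $Z_b$ is \emph{twisted} if there is a smooth path of thick points along which $\Lambda_b$ is not constant.
\end{definition}

\begin{lemma}\label{thick}
The thick points form a closed subset of $Z_b$. With $Y$ and $\beta$ as in Lemma~\ref{compose}, the following hold.
\begin{enumerate}
\item The points of $Y\cap Z_b$ that are not thick are covered by countably many hypersurfaces of $Y$.
\item If $a$ is thick, then $\beta$ is constant to infinite order at $a$. In particular $T_{(a,b)}L=T_aY\times\Lambda_b(a)$.
\item If $A$, $B$ and $L$ are real analytic, then $Z_b$ is a Lagrangian submanifold near each thick point.
\item There is a countable family of hypersurfaces $\Sigma\subset L$ with this property: whenever $Z_b$ is twisted, there are a thick point $a\in Z_b$ and a member $\Sigma\ni(a,b)$ such that $\Sigma\to B$ has rank $m-1$ at $(a,b)$.
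\end{enumerate}
\end{lemma}

\begin{proof}
Closedness is clear. By second countability, the points that are not thick lie in countably many submanifolds $S$ of dimension less than $n$. At a point of $S\cap Y$ we have $TY\not\subset TS$, so some local function vanishes on $S$ and has nonzero differential on $Y$. This proves (a).

Suppose that a function on $Y$ vanishes at all thick points near $a$. Then so does its differential. Otherwise the thick points near some thick point would lie in a hypersurface, which together with (a) contradicts thickness. Applying this repeatedly to the components of $\beta-b$ in a chart proves (b). In the analytic case we take $\ell$ analytic. Then $\beta\equiv b$ near $a$, which is (c).

For (d), cover the points where $L$ splits by countably many products of Darboux charts in which
$$
L=\{(p,-F_p(p,q),q,F_q(p,q))\}
$$
for a function $F$. Take the hypersurfaces $\{G=0,\ dG\neq0\}$, where $G=F_{p_\kappa q_i}$ runs through the mixed second derivatives. For $\ell=\{q=q(b)\}$ the map $\beta$ is given by $p\mapsto F_q(p,q(b))$. So at a thick point $G=0$, $G_p=0$ and $\Lambda_b=\graph F_{qq}$. Where $\Lambda_b$ has nonzero derivative along a path of thick points, some $F_{p_\kappa q_iq_l}$ is nonzero, and so $dG\ne0$ for the corresponding $G$. At this point the kernel of $TL\to TB$ consists of the $n$ directions $\partial_p$, and these are tangent to $\{G=0\}$. The rank is therefore $(n+m-1)-n$.
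\end{proof}

\begin{definition}\label{def untw}
Let $j\lhd j'$. A pair $(b,b')\in M_{j+1}\times M_{j'-1}$ is \emph{twisted} if the fiber $Z_b\subset M_j$ of $L_{j(j+1)}$ and the fiber $Z_{b'}\subset M_{j'}$ of $L_{(j'-1)j'}$ both contain thick points, and at least one of them is twisted. We call $\ul H\in\Ham(\ul L)$ \emph{untwisted} if $(x_{j+1}(0),x_{j'-1}(\delta_{j'-1}))$ is not twisted for any generator $\ul x$ and any $j\lhd j'$. We call $\ul L$ \emph{untwisted} if it has no twisted pairs.
\end{definition}

If $\ul L$ is untwisted, then so is every nondegenerate $\ul H$.

\begin{theorem}\label{generic H}
The untwisted Hamiltonians form a comeagre subset of $\cH$ which contains $\cH_\reg(\ul L)$.
\end{theorem}

\begin{proof}
For $j\lhd j'$ and $\Sigma\subset L_{j(j+1)}$ as in Lemma~\ref{thick}(d), consider the projection
$$
\Phi:\Sigma\times L_{(j+1)(j+2)}\times\ldots\times L_{(j'-1)j'}\longrightarrow\prod_{i=j+1}^{j'-1}M_i\times M_i ,
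$$
and the analogous maps with $\Sigma\subset L_{(j'-1)j'}$. Finite dimensional families of Hamiltonians move the points $\phi_i(z)$ submersively. So transversality of $\Phi$ to $\prod_i\graph\phi_i$ on a given compact set is an open and, by Sard's theorem, dense condition on $\ul H$. Hence generic $\ul H$ is nondegenerate and makes all these countably many maps transverse.

Suppose that a generator gives a twisted pair $(b,b')$, say with $Z_b$ twisted. Choose $a$ and $\Sigma$ by Lemma~\ref{thick}(d), and a thick point $a'\in Z_{b'}$. Together with the generator they give a point of $\Phi^{-1}(\prod_i\graph\phi_i)$ at which $\Phi$ has rank at most
$$
(n_{j+1}-1)+\sum_{i=j+1}^{j'-2}(n_i+n_{i+1})+n_{j'-1}=\sum_{i=j+1}^{j'-1}2n_i-1 .
$$
This is less than the codimension of the product of graphs, a contradiction.

Finally, $\ul H\in\cH_\reg(\ul L)$ requires that the mixed derivatives $G$, formed for $L_{j(j+1)}\times L_{(j'-1)j'}$, restrict to functions on the locally composed correspondence that are transverse to $0$ wherever $dG\neq0$ \cite[Theorem 2.9(b)]{ww}. A twisted pair would give, as in Lemma~\ref{thick}(d), a point with $G=0$, $dG\ne0$ and $G_p=0$. There the composed correspondence is tangent to the directions $\partial_p$, so this requirement fails.
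\end{proof}

\section{Quilted Floer trajectories with constant components}

A \emph{trajectory} is a tuple $\ul u$ of maps $u_j:\R\times[0,\delta_j]\to M_j$ which converge uniformly to generators $\ul x^\pm$ as $s\to\pm\infty$ and satisfy
$$
\partial_su_j+J_j(\partial_tu_j-X_{H_j}(u_j))=0,\qquad
(u_j(s,\delta_j),u_{j+1}(s,0))\in L_{j(j+1)} .
$$
For nondegenerate $\ul H$ the convergence is exponential and the linearized operator $D_{\ul u}:W^{1,p}\to L^p$ is Fredholm \cite{quiltfloer}. We call $\ul u$ regular if $D_{\ul u}$ is onto. A component is \emph{constant} if $\partial_su_j\equiv0$, and $I(\ul u)$ denotes the set of indices of constant components. A \emph{run} is a maximal cyclic interval in $I(\ul u)$ or in its complement.

Along a constant run we trivialize the tangent bundles by the linearized flow. The linearized equation then takes the form
\begin{equation}\label{N}
N=\partial_s+J(t)\partial_t
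\end{equation}
on tuples $\xi$ of maps from strips to symplectic vector spaces. Consider such an operator with Lagrangian seam and boundary conditions, which we collect in one Lagrangian subspace $\Gamma(s)$ converging exponentially as $s\to\pm\infty$. A \emph{chain} at $s$ is a tuple of constant vectors satisfying $\Gamma(s)$. The chains form the kernel of the self-adjoint operator $J\partial_t$. If there are no nonzero chains at $\pm\infty$, then $N$ is Fredholm and its index is the spectral flow, computed by the crossing forms of $\Gamma$ \cite{rs}. If in addition $\Gamma$ is constant, then $N$ is invertible. Kernel and cokernel do not depend on $p$, so we use $p=2$ for linear estimates. Integration by parts gives
\begin{equation}\label{stokes}
\Bigl|\int\omega(\partial_s\xi,\partial_t\xi)\,ds\,dt\Bigr|\le C\int_\R|\dot\Gamma(s)|\,|\xi(s)|_\partial^2\,ds ,
\end{equation}
where the left side is summed over the strips and $|\xi(s)|_\partial$ is the norm of the boundary values.

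The next lemma, a form of the argument of Taubes used in \cite{ww}, reduces genericity to density. For $R\in\mathbb N$ let $\cM_R$ be the space of triples $(\ul H,\ul J,\ul u)$ with $\ul H$ nondegenerate and $\ul u$ a trajectory satisfying $|\partial_su_j|\le Re^{-|s|/R}$, in the $C^\infty_{\rm loc}$ topology. Every trajectory lies in some $\cM_R$.

\begin{lemma}\label{proper}
The projection $\cM_R\to\Ham(\ul L)\times\cJ$ is proper, and so maps $F_\sigma$ sets to $F_\sigma$ sets. On $\cM_R$ the index is locally constant and regularity is an open condition.
\end{lemma}

\begin{proof}
If the data converge, the gradient bound and elliptic regularity (after folding along the seams) give a subsequence of trajectories converging in $C^\infty_{\rm loc}$. By the decay bound the convergence is uniform in $C^1$ on the whole strips. So the limit is a trajectory, and the linearized operators converge in norm after the usual identification of their domains.
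\end{proof}

Fix $\ul H\in\Ham(\ul L)$. Let $U_i\subset(0,\delta_i)\times M_i$ be the complement of the graphs of the chords $x_i$, for the finitely many generators $\ul x$.

\begin{lemma}\label{local}
Let $u$ be a nonconstant solution of the Floer equation on the open strip $\R\times(0,\delta_i)$ which converges exponentially to two of these chords. Let $\eta\in L^{p'}$, where $\frac1p+\frac1{p'}=1$, be a weak solution of $D_u^*\eta=0$. Suppose that $\eta$ annihilates the variations of the equation given by all variations of $J_i$ with compact support in $U_i$, or by all such variations of $H_i$. Then $\eta=0$.
\end{lemma}

\begin{proof}
We follow \cite{fhs}. The section $\eta$ is smooth. By \cite[Theorem 4.3]{fhs}, whose proof only uses the interior of the strip, there is an open dense set of points at which $\partial_su\neq0$ and $u(s,t)\notin u([-\infty,\infty]\setminus\{s\},t)$. The map $(s,t)\mapsto(t,u(s,t))$ sends a dense subset of these into $U_i$. It embeds a neighbourhood of such a point, and no other part of the strip comes near the image point.

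A variation of $J_i$ can take $\partial_su$ to any vector at such a point. With a cutoff function this gives $\eta=0$ there, which settles the first case.

A variation $h$ of $H_i$ changes the equation by $\pm\nabla h_t(u)$. Near such a point we can let $h$ vanish along the embedded surface and prescribe its normal derivative. Hence $\eta$ is a multiple of $\partial_su$ on a dense set, and $\langle\eta,J_i\partial_su\rangle\equiv0$. Since $D_u\partial_su=0$ and $D_u^*\eta=0$, we have
$$
\partial_s\langle\eta,\partial_su\rangle+\partial_t\langle\eta,J_i\partial_su\rangle=0 .
$$
So $\langle\eta,\partial_su\rangle$ is independent of $s$. Being integrable, it vanishes. Thus $\eta=0$ on a dense set.
\end{proof}

Consider the Hamiltonians that agree with $\ul H$ to infinite order along the chords of all generators. Let $\cH(\ul H)$ be an open neighbourhood of $\ul H$ among these, so small that the generators do not change.

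\begin{theorem}\label{structure}
Let $\ul H$ be nondegenerate. Let $\cP$ be either $\{\ul H\}\times\cJ$, or $\cH(\ul H)\times\{\ul J\}$ for an arbitrary $\ul J\in\cJ$. For generic data in $\cP$, every trajectory $\ul u$ has the following properties.
\begin{enumerate}
\item On a seam between a nonconstant component and a constant one with boundary value $b$, all boundary values of the nonconstant component are thick points of $Z_b$. Hence the seam condition splits, and $D_{\ul u}$ is the direct sum of operators $D_{\ul v}$ for the nonconstant runs $\ul v$ and operators $N$ as in \eqref{N} for the constant runs.
\item Each $D_{\ul v}$ is surjective. So $\on{coker}D_{\ul u}$ is the direct sum of the spaces $\on{coker}N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The splitting in (a) follows from thickness by Lemma~\ref{thick}(b).

\step{0} {\it It suffices to prove density.}

The condition $I(\ul u)=I$ is locally closed in $\cM_R$. Given $I$, the failure of (a) is an open condition. Given (a), the failure of (b) is a closed condition, since it says that the nonconstant components of $D_{\ul u}$ do not form a surjective operator. By Lemma~\ref{proper} the good data form a $G_\delta$ subset of $\cP$.

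Fix a point of $\cP$. As in \cite{floer}, we parametrize nearby data by a small ball $\cQ$ in a separable Banach space. Choose a sequence $\kappa_\nu$ that is dense among the variations of $\ul J$, respectively $\ul H$, with compact support in the sets $U_i$. Use the sums $\sum c_\nu\eps_\nu\kappa_\nu$ with $(c_\nu)$ summable and $\eps_\nu>0$ decreasing so fast that all sums converge in $C^\infty$. In the first case these act by $J\mapsto J\exp(K)$. We will show that generic elements of $\cQ$ are good.

\step{1} {\it Each nonconstant run solves an auxiliary Fredholm problem.}

Let $\ul u$ have both constant and nonconstant components, and number a nonconstant run as $u_0,\ldots,u_m$. Put
$$
a(s)=u_m(s,\delta_m)\in Z_b,\qquad a'(s)=u_0(s,0)\in Z_{b'},
$$
where $b\in M_{m+1}$ and $b'\in M_{-1}$ are the adjacent boundary values of constant components.

At either limit $\ul x^\pm$, compose the linearized correspondences and flows from $L_{(-1)0}$ through $L_{m(m+1)}$. This gives a Lagrangian subspace $\Theta^\pm\subset(T_{b'}M_{-1})^-\times T_bM_{m+1}$. There is a product $\ell'_\pm\times\ell_\pm$ of Lagrangian subspaces transverse to $\Theta^\pm$. Indeed, choose $\ell'_\pm$ to meet $\{w'\,|\,(w',0)\in\Theta^\pm\}$ trivially, and $\ell_\pm$ complementary to the image of $\ell'_\pm$ under $\Theta^\pm$. In particular $\ell_\pm\cap\Lambda_b(a(\pm\infty))=0$, and likewise for $\ell'_\pm$.

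Let $\on{Lag}$ be the Lagrangian Grassmannian of $T_bM_{m+1}$. The set
$$
\{(s,\ell)\in[-\infty,\infty]\times\on{Lag}\,|\,\ell\cap\Lambda_b(a(s))=0\}
$$
is open. Its slice over each $s$ is nonempty and connected, because it contains the dense affine space of Lagrangian complements to a Lagrangian containing $\Lambda_b(a(s))$. So it has a smooth section $\ell(s)$ equal to $\ell_\pm$ near $\pm\infty$. To construct one, take constant sections on finitely many intervals and join them quickly within the slices over the junctions.

View $\ell(s)$ as a disc in a Darboux chart at $b$ and apply Lemma~\ref{compose}. We obtain a smooth family of Lagrangians $Y_s\subset M_m$, independent of $s$ near $\pm\infty$. By compactness of $[-\infty,\infty]$ there is $\rho>0$ such that $Y_s$ contains the $\rho$-neighbourhood of $a(s)$ in $Z_b$. Define $Y'_s\subset M_0$ in the same way.

The auxiliary problem is the Floer equation for tuples $\ul v=(v_0,\ldots,v_m)$ of nonconstant strips uniformly close to the given run. They have the same limits, the given seam conditions between them, and boundary conditions
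$$
v_0(s,0)\in Y'_s,\qquad v_m(s,\delta_m)\in Y_s .
$$
Its limits are nondegenerate. Indeed, a solution of the linearized conditions at $\pm\infty$ determines an element of $(\ell'_\pm\times\ell_\pm)\cap\Theta^\pm=0$. It therefore extends by zero to a solution of the linearized conditions at $\ul x^\pm$, and vanishes. So the auxiliary problem is Fredholm.

The same problem is solved by the corresponding run of every trajectory that is uniformly close to $\ul u$ and has the same limits and the same set $I$, for any data in $\cQ$. The continuous maps on the compactified strips form a separable metric space. Hence countably many auxiliary problems account for all nonconstant runs of all trajectories. For $I(\ul u)=\emptyset$ we use the original problem.

\step{2} {\it The universal moduli space $\cU$ of an auxiliary problem is a Banach manifold, and evaluation at finitely many boundary points is a submersion.}

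Let $P\kappa$ be the variation of the equation in a direction $\kappa\in T\cQ$, and let $s_1,\ldots,s_k$ be distinct. We claim that
$$
(\kappa,\xi)\longmapsto\bigl(D_{\ul v}\xi+P\kappa,\ (\xi_m(s_l,\delta_m))_{l=1,\ldots,k}\bigr)\in L^p\times\prod_lTY_{s_l}
$$
is onto. The evaluations are onto, so it suffices to show that $D_{\ul v}\xi+P\kappa$ takes all values with $\xi$ in their kernel. That kernel has finite codimension, so $D_{\ul v}$ is Fredholm on it and the range in question is closed. An element of its annihilator satisfies the hypotheses of Lemma~\ref{local} on each strip, and so is zero. This proves the claim, and the same argument applies to $Y'_s$. The projection $\cU\to\cQ$ is Fredholm, with the index and cokernel of $D_{\ul v}$.

\step{3} {\it Generic elements of $\cQ$ are good.}

For each rational $s$ fix countably many hypersurfaces in $Y_s$ as in Lemma~\ref{thick}(a). Consider rational $s_1<\ldots<s_k$ and such hypersurfaces $S_l\subset Y_{s_l}$. By Step 2 the conditions $v_m(s_l,\delta_m)\in S_l$ define a submanifold of $\cU$ of codimension $k$. On the components of $\cU$ of index less than $k$, this submanifold projects to $\cQ$ with negative index. By the Sard--Smale theorem, a generic element of $\cQ$ avoids all these images and their analogues for $Y'_s$, and is a regular value of all the projections $\cU\to\cQ$.

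Take a trajectory for such an element. If $a(s)$ is not thick for some $s$, then the same is true on an interval, and so at arbitrarily many rational points. This has been excluded, so (a) holds. By Lemma~\ref{thick}(b) the linearization of the auxiliary problem is then the summand $D_{\ul v}$ of $D_{\ul u}$. It is surjective, which is (b).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\ul L$ and the widths be arbitrary.
\begin{enumerate}
\item For every untwisted $\ul H$, the set of $\ul J$ such that $(\ul H,\ul J)$ is regular is comeagre in $\cJ$.
\item For every $\ul J$, the set of $\ul H$ such that $(\ul H,\ul J)$ is regular is comeagre in $\cH$.
\item For every $\ul H\in\Ham^*(\ul L)$, the set of $\ul J$ such that all trajectories of index at most $1$ are regular is comeagre in $\cJ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ul H$ be untwisted and take data as in Theorem~\ref{structure}, for either choice of $\cP$. Completely constant trajectories are regular by nondegeneracy. Otherwise, the two fibers adjacent to a constant run contain thick points, so neither is twisted. The boundary conditions of $N$ are therefore independent of $s$. A chain extends by zero to a solution of the linearized conditions at $\ul x^\pm$, so it vanishes. Thus $N$ is invertible and the data are regular. This proves (a). It also shows that, for fixed $\ul J$, every untwisted $\ul H$ is a limit of regular Hamiltonians. These are dense by Theorem~\ref{generic H} and form a $G_\delta$ set by Lemma~\ref{proper}, which proves (b).

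We prove (c) in two steps.

\step{1} {\it Suppose that an operator \eqref{N} has no nonzero chain at any $s\in[-\infty,\infty]$. Then it has index $0$, and it is invertible for an open dense set of $J$.}

There is no spectral flow, so the index is $0$. Any two compatible structures are joined by a real analytic path $J\exp(\lambda K)$. An analytic path of Fredholm operators of index $0$ that is invertible somewhere is invertible off a discrete set. So it suffices to find one $J$ for which $N$ is injective.

The absence of chains and the compactness of $[-\infty,\infty]$ give
\begin{equation}\label{poincare}
\|\xi(s,\cdot)\|_{C^0}\le C\|\partial_t\xi(s,\cdot)\|_{L^2}
\end{equation}
uniformly in $s$. Identify the vector spaces with $\C^{n_i}$, with standard structure $J_0$. The operators $N_\mu=\mu\partial_s+J_0\partial_t$ for $\mu>0$ form an analytic Fredholm family of index $0$. On the kernel of $N_\mu$ we have $\omega(\partial_s\xi,\partial_t\xi)=\mu^{-1}|\partial_t\xi|^2$. So \eqref{stokes} and \eqref{poincare} give $\mu^{-1}\|\partial_t\xi\|^2\le C'\|\partial_t\xi\|^2$, and $N_\mu$ is invertible for small $\mu$. By analyticity it is invertible for some $\mu>1$.

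Choose $c$ such that $e^{c\sin t}$ has mean value $\mu$, and define compatible structures
$$
J_\nu(t)(x+iy)=-e^{c\sin\nu t}\,y+i\,e^{-c\sin\nu t}\,x .
$$
They are uniformly bounded and converge weakly to $\mu J_0$ as $\nu\to\infty$. Suppose that for all $\nu$ there is a solution of $\partial_s\xi_\nu+J_\nu\partial_t\xi_\nu=0$ with $\|\xi_\nu\|_{W^{1,2}}=1$. Pass to a subsequence with weak limit $\xi$. Since $\omega(\partial_s\xi_\nu,\partial_t\xi_\nu)\geq c'|d\xi_\nu|^2$ with $c'>0$, the inequalities \eqref{stokes} and \eqref{poincare} bound $\int|\dot\Gamma||\xi_\nu|_\partial^2$ away from zero. The boundary values converge in $L^2_{\rm loc}$ and $\dot\Gamma$ decays, so $\xi\neq0$. Moreover $\xi_\nu\to\xi$ in $L^2_{\rm loc}$, so the equation $\partial_t\xi_\nu=\partial_s(J_\nu\xi_\nu)$ passes to the limit. It gives $N_\mu\xi=0$, a contradiction.

\step{2} {\it For each nonempty proper $I$, generic $\ul J$ makes all trajectories with $I(\ul u)=I$ and index at most $1$ regular.}

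By Lemma~\ref{proper} we only need density. Start with $\ul J$ as in Theorem~\ref{structure}. Consider a constant run $j+1,\ldots,j'-1$. A chain is a vector tangent to both
$$
L_{j(j+1)}\times\ldots\times L_{(j'-1)j'}\quad\text{and}\quad
\{{\rm pt}\}\times\graph\phi_{j+1}\times\ldots\times\graph\phi_{j'-1}\times\{{\rm pt}\}.
$$
Such vectors form the symplectic complement of the sum of the two tangent spaces whose intersection defines the partial fiber product. They vanish because $\ul H\in\Ham^*(\ul L)$. So Step 1 applies to every $N$.

Each $D_{\ul v}$ is onto and has $\partial_s\ul v$ in its kernel. If $\ul u$ has index at most $1$, there is consequently just one nonconstant run, and it has index $1$. In its auxiliary problem it is isolated up to translation. Hence there are only countably many such $\ul u$ up to translation. Changing $(J_i)_{i\in I}$ affects neither this set of trajectories nor the operators $D_{\ul v}$. By Step 1 and Baire's theorem, an arbitrarily small change makes all the operators $N$ invertible.

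\medskip
Trajectories without constant components are covered by Theorem~\ref{structure}, and completely constant ones are regular. This proves (c).
\end{proof}

\section{Obstructions to split transversality}\label{sec obs}

A \emph{twisted pair of discs} in $\ul L$ consists of indices $j\lhd j'$, points $b,b'$, and Lagrangian discs $Y\subset M_j$, $Y'\subset M_{j'}$ with
$$
Y\times\{b\}\subset L_{j(j+1)},\qquad\{b'\}\times Y'\subset L_{(j'-1)j'},
$$
such that $\Lambda_b$ is nonconstant on $Y$ or $\Lambda_{b'}$ is nonconstant on $Y'$.

\begin{theorem}\label{obstruction}
Suppose that all $M_j$ are connected and that $\ul L$ contains a twisted pair of discs. Then for any widths there are a nondegenerate $\ul H$ and a nonempty open set of $\ul J$, each of which has a nonconstant trajectory of index $0$. In particular none of these $\ul J$ is regular.
\end{theorem}

We will need to achieve nondegeneracy without moving certain chords.

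\begin{lemma}\label{pinned}
Fix a proper set of indices $I$ and points $y_i\in M_i$ for $i\in I$. Among the $\ul H$ with $dH_i(t,y_i)=0$ for all $t$ and all $i\in I$, the nondegenerate ones are dense.
\end{lemma}

\begin{proof}
For $K\subset I$ consider the generators with $x_i(0)=y_i$ for $i\in K$ and $x_i(0)\neq y_i$ for $i\in I\setminus K$. Let $X$ be the manifold of tuples $(z_i,z_i',\Psi_i)_{i=0,\ldots,r}$, where $\Psi_i:T_{z_i}M_i\to T_{z_i'}M_i$ is symplectic and $z_i=z_i'=y_i$ for $i\in K$. The map
$$
(\ul H,(z_i)_{i\notin K})\longmapsto(z_i,\phi_i(z_i),d\phi_i(z_i))_i\in X
$$
is a submersion where $z_i\neq y_i$ for all $i\in I\setminus K$. Put $d=\sum_{i\notin K}2n_i$. By the Sard--Smale theorem, in a Banach space of perturbations as above, it suffices to cover the points of $X$ describing degenerate generators by countably many submanifolds of codimension $d+1$.

View $\prod_jL_{j(j+1)}$ as a correspondence between the factors with $i\notin K$ and those with $i\in K$. The base point $(z_i,z_i')_{i\notin K}$ of a generator lies in a fixed fiber. By Lemma~\ref{compose} this fiber is locally contained in a submanifold $Y$ of codimension $d$. Extend the tangent spaces of the correspondence from the fiber to a smooth family of Lagrangian subspaces over $Y$. Degeneracy then becomes the vanishing of a determinant, which is smooth on $X|_Y$ and analytic in $(\Psi_i)$.

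The determinant does not vanish identically in $(\Psi_i)$. Indeed, for compatible $J_i$ the path $\theta\mapsto\prod_i\graph(e^{\theta J_i}\Psi_i)$ has definite crossing forms, so its crossings with a fixed Lagrangian subspace are isolated. Thus the determinant has finite order of vanishing everywhere. Its zero set is then covered by the regular parts of the zero sets of its partial derivatives, which are countably many hypersurfaces of $X|_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Reversing the cyclic order if necessary, assume that $\Lambda_b$ is nonconstant on $Y$. Take $j'\le j+r+1$ maximal such that $L_{(j'-1)j'}$ contains some $\{b'\}\times Y'$. Renumber so that $Y'\subset M_0$ and $Y\subset M_m$, where $m<r$. Then $b\in M_{m+1}$ and $b'\in M_r$.

For $0\le i<m$ the correspondence $L_{i(i+1)}$ fails to split at some point. Otherwise its projection to $M_i$ would have constant rank $n_i$ and Lagrangian fibers, contradicting maximality. In particular $M_0,\ldots,M_{m+1}$ have positive dimension.

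We may replace $L_{i(i+1)}$ by $(\psi_i^{-1}\times{\rm Id})L_{i(i+1)}$ for a Hamiltonian diffeomorphism $\psi_i$ of $M_i$. Composing the $i$-th strip with an isotopy identifies the two problems and preserves split data. Since $M_i$ is connected, $\psi_i$ can have any prescribed symplectic germ at one point.

\step{1} {\it A normal form on $M_0,\ldots,M_m$.}

We choose germs of immersed arcs $\alpha_i(\tau),\gamma_i(\tau)$ in $M_i$, and Lagrangian subspaces $E_i\ni\dot\alpha_i(0)$ and $F_i\ni\dot\gamma_i(0)$. Let $\alpha_0$ be any arc in $Y'$, and put $E_0=TY'$. Let $\gamma_m$ be an arc in $Y$ along which $\Lambda_b$ has nonzero derivative at $\tau=0$, and choose $F_m$ with $F_m\cap TY=\R\dot\gamma_m(0)$.

For $i<m$ take a point where $L_{i(i+1)}$ does not split. There $K_i=\{w\,|\,(w,0)\in TL_{i(i+1)}\}$ has dimension less than $n_i$. Choose $F_i$ with $F_i\cap K_i=0$, and let $E_{i+1}$ be its image under $TL_{i(i+1)}$. Since $\dim K_i^\omega>n_i$, there is $(w,w')\in TL_{i(i+1)}$ with $0\ne w\in F_i$. Then also $w'\neq0$. Let $(\gamma_i,\alpha_{i+1})$ be an arc in $L_{i(i+1)}$ with this velocity.

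By the isotropic neighbourhood theorem and a linear change of coordinates, each of $(\alpha_i,E_i)$ and $(\gamma_i,F_i)$ is equivalent to $(\tau\mapsto\tau e_1,\R^{n_i})$ in $\C^{n_i}$. After applying suitable $\psi_i$ we may therefore assume that
$$
\alpha_i(\tau)=\gamma_i(\tau)=\tau e_1,\qquad E_i=F_i=\R^{n_i}
$$
in a Darboux chart on $M_i$.

Let $\Gamma(\tau)$ denote the linearized conditions of the sequence $Y',L_{01},\ldots,\linebreak[1]L_{(m-1)m},Y$ along these arcs. The tuple $e=(e_1,\ldots,e_1)$ is a chain for all $\tau$. At $\tau=0$ it spans the chains. Indeed, any chain $(w_i)$ has $w_i\in F_i$ by induction, so $w_m\in\R e_1$. Subtracting a multiple of $e$ gives $w_m=0$, and then $w_i\in F_i\cap K_i=0$ by downward induction.

\step{2} {\it A regular trajectory of index $1$ on $M_0,\ldots,M_m$.}

Let $\sigma=\pm1$ and let $\eps>0$ be small. In the charts take $J_i=J_0$ standard. Let $H_i$ be a function of the first real coordinate $q_1$ with $J_0X_{H_i}=\sigma(\eps^2-q_1^2)e_1$. Then
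$$
v_i(s,t)=\tau(s)e_1,\qquad\tau(s)=\sigma\eps\tanh(\eps s)
$$
is a trajectory with boundary on $Y'$ and $Y$. Its linearized operator is
$$
D_{\ul v}=\partial_s+A(s),\qquad A(s)=J_0\partial_t+2\eps\tanh(\eps s)\,\Pi ,
$$
with conditions $\Gamma(\tau(s))$, where $\Pi$ is the orthogonal projection to $\R e_1$ on each strip. Each $A(s)$ is self-adjoint with eigenvector $e$. So $D_{\ul v}$ is the sum of the scalar operator $\partial_s+2\eps\tanh(\eps s)$, which is onto of index $1$, and an operator on sections with $\xi(s,\cdot)\perp e$ in $L^2$.

By Step 1 and compactness, \eqref{poincare} holds for these sections when $\eps$ is small. Since $|\dot\tau|\le\eps^2$, inequality \eqref{stokes} gives
$$
\|(\pm\partial_s+J_0\partial_t)\xi\|_{L^2}^2\ \ge\ (c-C\eps^2)\|\xi\|^2_{W^{1,2}}
$$
with $c>0$ and $C$ independent of $\eps$. The remaining term of $A$ has norm at most $2\eps$. So for small $\eps$ the limits of $\ul v$ are nondegenerate, and the second summand and its adjoint are both injective. Thus $D_{\ul v}$ is onto of index $1$, for either sign $\sigma$.

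\step{3} {\it A constant run of index $-1$ on $M_{m+1},\ldots,M_r$.}

Put $\Lambda(\tau)=\Lambda_b(\gamma_m(\tau))$ and $\Lambda'(\tau)=\Lambda_{b'}(\alpha_0(\tau))$. Choose points $(y_i',y_{i+1})\in L_{i(i+1)}$ for $m<i<r$, and set $y_{m+1}=b$ and $y_r'=b'$. We will choose symplectic maps $\Psi_i:T_{y_i}M_i\to T_{y_i'}M_i$.

Start with $\Theta_r=\Lambda'(0)$. For $i=r,\ldots,m+2$ choose $\Psi_i$ so that $\Psi_i^{-1}\Theta_i$ contains no $w\neq0$ with $(0,w)\in TL_{(i-1)i}$. Let $\Theta_{i-1}$ be the preimage of $\Psi_i^{-1}\Theta_i$ under $TL_{(i-1)i}$, which is Lagrangian. Then each vector in $\Theta_{m+1}$ extends uniquely to a solution of the remaining linear conditions, ending in $\Lambda'(0)$. Fix $0\ne\theta\in\Theta_{m+1}$, and let $\theta'\in\Lambda'(0)$ be the end of its extension.

Regard the derivatives $\dot\Lambda(0)$ and $\dot\Lambda'(0)$ as quadratic forms, and pick $w\in\Lambda(0)$ with $\dot\Lambda(0)(w)\neq0$. For $\lambda>0$ choose $\Psi_{m+1}$ with
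$$
\Psi_{m+1}w=\lambda\theta,\qquad\Psi_{m+1}\Lambda(0)\cap\Theta_{m+1}=\R\theta .
$$
Realize the $\Psi_i$ as differentials of diffeomorphisms $\psi_i$, so that we may assume $y_i=y_i'$ and $\Psi_i={\rm Id}$. Take $H_i=0$ and any $J_i$ for $i>m$.

The chains of this run at $\tau=0$ form a line, with crossing form
$$
\pm\bigl(\dot\Lambda(0)(w)-\lambda^2\dot\Lambda'(0)(\theta')\bigr).
$$
Fix $\lambda$ so small that this is nonzero. For small $\eps$ this is the only crossing in $[-\eps,\eps]$. So the operator $N$ along $\tau(s)$ has index $\pm1$, with a sign that changes with $\sigma$. Choose $\sigma$ so that the index is $-1$. Then $\ul u=(v_0,\ldots,v_m,y_{m+1},\ldots,y_r)$ is a trajectory for $\ul L$ with nondegenerate limits, and $D_{\ul u}=D_{\ul v}\oplus N$ has index $0$.

\step{4} {\it The trajectory persists.}

Since $\ul v$ is regular, it deforms to a trajectory with boundary on $Y'$ and $Y$ for all nearby data. As long as $dH_i(t,y_i)=0$ for $i>m$, the constants $y_i$ complete it to a nonconstant trajectory for $\ul L$ of index $0$. Lemma~\ref{pinned} provides a nondegenerate $\ul H$ of this kind. The trajectory is not regular, because its $s$-derivative lies in the kernel.
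\end{proof}

\begin{corollary}\label{iff}
Let all $M_j$ be connected. Suppose either that the symplectic manifolds and correspondences are real analytic, or that $\dim M_j\le2$ for all $j$. Then the following are equivalent.
\begin{enumerate}
\item For every nondegenerate $\ul H$, generic $\ul J$ is regular.
\item $\ul L$ contains no twisted pair of discs.
\end{enumerate}
In the analytic case they are also equivalent to $\ul L$ being untwisted.
\end{corollary}

\begin{proof}
Theorem~\ref{obstruction} shows that (a) implies (b). In the analytic case, (b) is equivalent to $\ul L$ being untwisted by Lemma~\ref{thick}(c), and so implies (a) by Theorem~\ref{main}(a).

Now let $\dim M_j\le2$, take $\ul J$ as in Theorem~\ref{structure}, and suppose that some trajectory is not regular. Then one of the operators $N$ has a nonconstant boundary condition. So the boundary values of an adjacent component cover an arc in the fiber on which $\Lambda_b$ is nonconstant. The boundary values at the other end of the run are nonconstant by unique continuation, and also cover an arc. These two arcs are a twisted pair of discs.
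\end{proof}

In the remaining two examples $r=2$, $\ul H=0$, and $M_2$ is a point. The manifolds $M_0$ and $M_1$ are cotangent bundles of tori with coordinates $a$ and $q$, made compact by dividing the fibers by a large lattice. For functions $g(a)$ and $F(a,q)$ we take
\begin{equation}\label{model}
L_{20}=\graph dg,\qquad L_{01}=\{(a,-F_a,q,F_q)\}.
\end{equation}
For $g=\cos a$ on $S^1$, the zero section and $\graph dg$ bound a lune over $[0,\pi]$. For every $t$-dependent almost complex structure there is a holomorphic strip of index $1$ in the class of this lune. This follows from the Riemann mapping theorem by continuation: such strips are automatically regular in dimension two, there is no bubbling, and there is no breaking because the action takes only two values.

\begin{example}\label{ex}
Let $a\in S^1$ and $q\in T^n$ with $n\geq1$. Let $L_{12}$ be the zero section, and put
$$
g=\cos a,\qquad F=\cos a\sum_{i=1}^n(1-\cos q_i).
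$$
The generators are the critical points of the Morse function $F+g$, so $\ul H=0$ is nondegenerate. The fiber of $L_{01}$ over the origin of $M_1$ is the zero section of $M_0$. So for every $\ul J$ the lune and the constant map $u_1\equiv0$ form a trajectory. All the Lagrangians are graphs, so its index is the difference of the Morse indices at $(0,0)$ and $(\pi,0)$. This is $1-n\le0$. Hence \emph{no} split $\ul J$ is regular.
\end{example}

\begin{proposition}\label{index two}
For any widths there is an $\ul L$ with $0\in\Ham^*(\ul L)$ such that, for $\ul H=0$ and all $\ul J$ in a nonempty open set, some trajectory of index $2$ is not regular.
\end{proposition}

\begin{proof}
Let $S(s)$ be a compactly supported path of symmetric $2\times2$ matrices. Let $N_S=\partial_s+i\partial_t$ act on maps $\xi:\R\times[0,\delta_1]\to\C^2$ with
$$
\on{Im}\xi(s,0)=S(s)\on{Re}\xi(s,0),\qquad\on{Re}\xi(s,\delta_1)=0 .
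$$
This operator has index $0$. The paths $S$ form a convex set, so we can orient the determinant lines coherently and attach a sign to each invertible $N_S$.

\step{1} {\it Both signs occur.}

We first produce a kernel. Let $f\neq0$ be a real bump function. The scalar operator with transverse constant boundary conditions is invertible. So there is a holomorphic $\zeta\in W^{1,2}$ with $\on{Im}\zeta(s,0)=f(s)$ and $\on{Re}\zeta(s,\delta_1)=0$. Near either end $\zeta$ is a nontrivial convergent series in odd powers of $e^{\mp\pi z/2\delta_1}$ with real coefficients. Hence $\on{Re}\zeta(s,0)\neq0$ for large $|s|$. For large $T$ the map $\xi(z)=(\zeta(z),\zeta(z-T))$ therefore has $\on{Re}\xi(\cdot,0)\neq0$ on the support of $\on{Im}\xi(\cdot,0)$. So it lies in the kernel of some $N_S$.

Let $d\geq1$ be the dimension of this kernel. For a compactly supported symmetric $R(s)$, Lyapunov--Schmidt reduction turns $N_{S+\eps R}$ into a $d\times d$ matrix $\pm\eps B_R+O(\eps^2)$, where
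$$
B_R(\xi,\eta)=\int\langle R(s)\on{Re}\xi(s,0),\on{Re}\eta(s,0)\rangle\,ds,\qquad\xi\in\ker N_S,\ \eta\in\ker N_S^* .
$$
For nonzero $\xi$ and $\eta$, these real parts are nonzero on open dense sets, by unique continuation. So we can inductively choose $s_l\in\R$ and $w_l\in\R^2$ for $l=1,\ldots,d$ such that the functionals $\langle w_l,\on{Re}(\cdot)(s_l,0)\rangle$ are independent on both $\ker N_S$ and $\ker N_S^*$. Let $R$ approximate the sum of the point masses $\lambda_lw_lw_l^T$ at $s_l$. Then $\det B_R$ approximates a nonzero multiple of $\prod_l\lambda_l$. Changing the sign of one $\lambda_l$ gives paths $S_0$ and $S_1$ whose operators are invertible of opposite signs.

\step{2} {\it A family of trajectories joins the two signs.}

Take $a,q\in T^2$ and $g=\cos a_1+\cos a_2$ in \eqref{model}, with the standard complex structures. Let $w$ be the holomorphic lune in $T^*S^1$. Its boundary values on the zero section give a diffeomorphism $\alpha:\R\to(0,\pi)$. The strips $v_\theta(s,t)=(w(s,t),w(s+\theta,t))$ in $M_0$ are regular of index $2$. The map $(s,\theta)\mapsto(\alpha(s),\alpha(s+\theta))$ is a diffeomorphism onto $(0,\pi)^2$. So there is a smooth symmetric matrix function $\mathbf S$ on $T^2$ with
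$$
\mathbf S(\alpha(s),\alpha(s+\theta))=(1-\theta)S_0(s)+\theta S_1(s)\qquad\text{for }0\le\theta\le1 .
$$
Let $\chi$ be a cutoff function equal to $1$ near $0$, and put
$$
F=\tfrac12\chi(|q|/\rho)\langle\mathbf S(a)q,q\rangle,\qquad L_{12}=\{q=0\}.
$$
For small $\rho$ the map $a\mapsto dg(a)+F_a(a,q)$ is transverse to $0$ for every $q$. Since moreover $q$ is a coordinate on $L_{01}$, all partial fiber products are transverse.

The fiber of $L_{01}$ over the origin is the zero section, with $\Lambda(a)=\graph\mathbf S(a)$. So the $v_\theta$, completed by constants, are trajectories of index $2$. Their operators $N$ form a path from $N_{S_0}$ to $N_{S_1}$. For every nearby $\ul J$ the compact regular family $v_\theta$ persists and gives a nearby path of operators. Its ends have opposite signs, so one of its members has a cokernel.
\end{proof}

\end{document}
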